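\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{question}[lem]{Question}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sv}[1]{\|#1\|}
\newcommand{\wv}[2]{\|#1\|_{(#2)}}
\newcommand{\swv}[2]{\|#1\|_{(#2)}^{\infty}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\coker}{coker}

\title[Exceptional primes for simplicial volume]{Exceptional primes for simplicial volume with $\F_p$-coefficients}
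\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R19, 57K32, 55N10}
\keywords{weightless simplicial volume, Dehn filling, stable simplicial volume}

\begin{document}

\begin{abstract}
For almost all primes~$p$, the $\F_p$-simplicial volume of a closed manifold is known to equal its weightless rational simplicial volume. We prove an effective version of this comparison theorem and show that its exponential bound has the optimal order of growth, already for hyperbolic $3$-manifolds. We also show that, after stabilisation along finite coverings, the comparison can fail at every prime.
\end{abstract}
\maketitle

\section{Introduction}

The number of singular simplices needed to assemble a fundamental cycle depends on the coefficients. For an oriented closed connected manifold~$M$ and a commutative ring~$R$ with unit, L\"oh~\cite{loehfp} introduced the \emph{weightless simplicial volume}~$\wv MR$, the least number of distinct singular simplices in an $R$-fundamental cycle of~$M$. Her comparison theorem~\cite[Theorem~1.2]{loehfp} says that
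\[ \wv M{\F_p} = \wv M\Q \]
for all but finitely many primes~$p$. Kionke and L\"oh~\cite[Theorem~1.1]{kl} extended this to manifolds with boundary and to $p$-adic simplicial volumes. Neither paper estimates the primes that have to be discarded.

\begin{defi}
Let $M$ be an oriented closed connected $n$-manifold. A prime~$p$ is \emph{exceptional} for~$M$ if $\wv M{\F_p} \neq \wv M\Q$. The \emph{degree} of an integral $n$-cycle~$c$ is defined by $[c] = \deg c \cdot [M]$. We write~$d(M)$ for the greatest common divisor of the degrees of all integral $n$-cycles of~$M$ that involve at most~$\wv M\Q$ distinct singular simplices.
\end{defi}

Clearing denominators in a minimal rational fundamental cycle shows that $d(M) \geq 1$. We address three questions:
\begin{enumerate}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\item How large can an exceptional prime be?
\item Betti numbers over~$\F_p$ are never smaller than those over~$\Q$. Can $\F_p$-fundamental cycles nevertheless be much smaller than rational ones?
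\item Does the comparison theorem survive stabilisation along finite coverings?
\end{enumerate}

\subsection{Effective comparison of coefficients}

We start with~(A). As usual, $\sv M$ denotes Gromov's simplicial volume~\cite{vbc} and $\sv M_\Z$ the integral simplicial volume.

\begin{thm}[effective comparison]\label{thm:eff}
Let $M$ be an oriented closed connected manifold of dimension~$n \geq 2$, let $m := \wv M\Q$, and let $\beta := \lfloor n/2 \rfloor + 1$.
\begin{enumerate}
\item For every prime~$p$, we have $\wv M{\F_p} \geq \min(m, \log_\beta p)$.
\item A prime~$p > \beta^m$ is exceptional if and only if it divides~$d(M)$.
\item We have $d(M) \cdot \sv M \leq m \cdot \beta^{m-1}$.
\end{enumerate}
In particular, if $\sv M > 0$, then $\wv M{\F_p} = \wv M\Q$ for all primes
\[ p > \beta^m \cdot \max\bigl(1, m/\sv M\bigr). \]
\end{thm}

The second part contains L\"oh's theorem. Lens spaces show that $d(M)$ admits no bound in terms of~$n$ and~$m$ alone (Example~\ref{exa:lens}).

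The theorem of Kionke and L\"oh becomes effective as well. The \emph{$p$-adic simplicial volumes}~$\sv M_{\Z_p}$ and~$\sv M_{\Q_p}$ are the infima of~$\sum_j |a_j|_p$ over all fundamental cycles~$\sum_j a_j \cdot \sigma_j$ with coefficients in the $p$-adic integers and in the $p$-adic numbers, respectively.

\begin{cor}\label{cor:padic}
In the situation of Theorem~\ref{thm:eff}, let $p$ be a prime with $\log_\beta p > \wv M{\F_p}$. Then
\[ \wv M{\F_p} = \sv M_{\Z_p} = \sv M_{\Q_p}. \]
This applies to all~$p > \beta^{\sv M_\Z}$. It also applies to all~$p > \beta^m$ that do not divide~$d(M)$, and for these primes the common value is~$\wv M\Q$.
\end{cor}

\subsection{Sharpness}

The exponential bound in Theorem~\ref{thm:eff} comes from a determinant estimate, and one might expect it to be far from the truth. However, its order of growth is correct. The reason is that, modulo~$p$, the cost of a Dehn filling is bounded independently of the slope. This also answers~(B).

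\begin{thm}[hyperbolic $3$-manifolds]\label{thm:hyp}
There is a constant~$C \geq 1$ such that every oriented closed connected hyperbolic $3$-manifold~$M$ and every prime~$p$ satisfy
\[ \sv M \leq \wv M{\F_p} \leq C \cdot \log p \cdot \sv M. \]
In contrast, for each~$m \in \N$ only finitely many such manifolds, up to homeomorphism, satisfy~$\wv M\Q \leq m$.
\end{thm}

Thus, for fixed~$p$, the $\F_p$-simplicial volume is comparable to the hyperbolic volume, whereas the weightless rational simplicial volume is not.

\begin{cor}\label{cor:hyp}
Let $M$ be an oriented closed connected hyperbolic $3$-manifold, let $m := \wv M\Q$, and let $C$ be as in Theorem~\ref{thm:hyp}.
\begin{enumerate}
\item Every prime~$p < \exp\bigl(m/(C \cdot \sv M)\bigr)$ is exceptional, and no prime $p > m \cdot 2^m$ is exceptional.
\item For every prime~$p$, we have
\[ \min(m,\log p) \leq \wv M{\F_p} \leq 2C \cdot \sv M \cdot \min(m, \log p). \]
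\end{enumerate}
\end{cor}

Along any sequence of distinct hyperbolic $3$-manifolds of bounded volume, $m$ tends to infinity, and so the logarithm of the largest exceptional prime is eventually comparable to~$m$. The first part of Theorem~\ref{thm:eff} is also sharp up to a constant factor in every dimension~$n \geq 3$:

\begin{thm}[sharpness in all dimensions]\label{thm:sharp}
For every~$n \geq 3$, there are a constant~$C_n$ and oriented closed connected $n$-manifolds~$M_1, M_2, \dots$ such that, for all~$k$ and all primes~$p$,
\begin{align*}
C_n^{-1} \cdot k &\leq \wv{M_k}\Q \leq C_n \cdot k,\\
C_n^{-1} \cdot \min(k,\log p) &\leq \wv{M_k}{\F_p} \leq C_n \cdot \min(k, \log p).
\end{align*}
\end{thm}

Two earlier results are close to these. Boileau and Wang~\cite{bw} (see also~\cite[Appendix~2]{guth}) found a non-orientable closed $3$-manifold with maps of degree one modulo~$2$ onto infinitely many hyperbolic $3$-manifolds; in our language, these targets have bounded $\F_2$-simplicial volume. Bertolotti and Frigerio~\cite{bf} used repeated doubling to construct integral fillings of logarithmic size for powers of a Dehn twist. We use the same device modulo~$p$, where it handles all of~$\SL_2(\Z)$ at a uniform cost.

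Kionke and L\"oh knew no example with~$\wv M{\F_p} < \sv M_{\Z_p}$. They asked when this happens and whether it is related to $p$-torsion in homology~\cite[Question~1.3]{kl}. We give a criterion in Proposition~\ref{prop:dich} and obtain examples without any torsion:

\begin{cor}\label{cor:kl}
Let $p$ be a prime and let $V > 0$. All but finitely many oriented closed connected hyperbolic $3$-manifolds~$M$ of volume at most~$V$ satisfy
\[ \wv M{\F_p} < \wv M\Q \quad\text{and}\quad \wv M{\F_p} < \sv M_{\Z_p}. \]
In particular, both inequalities hold for infinitely many integral homology $3$-spheres.
\end{cor}

\subsection{Stabilisation along finite coverings}

For~(C), we consider the \emph{stable weightless simplicial volume}~$\swv MR$, the infimum of~$\wv NR/k$ over all~$k$ and all connected $k$-sheeted coverings~$N \to M$. L\"oh's approximation problem~\cite[Question~1.10]{loehfp} concerns manifolds with residually finite fundamental group. It asks for which primes, if any, $\swv M{\F_p}$ equals~$\swv M\Q$. There need not be any:

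\begin{thm}[failure of approximation]\label{thm:stable}
For every~$n \geq 5$, there is an oriented closed connected smooth $n$-manifold~$M$ with~$\pi_1(M) \cong \Z$ such that
\[ \swv M\Q > 0 \quad\text{and}\quad \swv M{\F_p} = 0 \text{ for all primes~$p$}. \]
\end{thm}

In particular, approximation fails even in the limit~$p \to \infty$.

We do not determine the optimal base of the exponential in Theorem~\ref{thm:eff}, and we leave the following questions open.

\begin{question}[denominator problem]
If $\sv M = 0$, can the prime divisors of~$d(M)$ be bounded in terms of~$\dim M$ and~$\sv M_\Z$\,?
\end{question}

\begin{question}[aspherical approximation problem]
Is there an oriented closed connected aspherical manifold~$M$ with residually finite fundamental group such that $\swv M{\F_p} \neq \swv M\Q$ for some prime~$p$\,?
\end{question}

\subsection*{Organisation of this article}

Section~\ref{sec:basic} contains a gluing lemma and two lower bounds. Theorem~\ref{thm:eff} and Corollary~\ref{cor:padic} are proved in Section~\ref{sec:comp}, the sharpness results in Section~\ref{sec:tori}, and Theorem~\ref{thm:stable} in Section~\ref{sec:stable}.

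\section{Weightless simplicial volumes}\label{sec:basic}

We fix notation and prove the estimates that will be used for the examples.

\subsection{Basic definitions}

The \emph{support} of a singular chain~$c$ is the set of singular simplices that have a non-zero coefficient in~$c$. We write~$|c|$ for its cardinality. This function is subadditive and is increased neither by scalar multiplication nor by continuous maps.

If $c$ is a $j$-cycle and $f$, $g$ are homotopic maps, then the prism operator shows that $f_*c - g_*c$ bounds a chain with at most $(j+1) \cdot |c|$ simplices.

The simplices of a chain~$c$ in a space~$Y$, together with their iterated faces, form a finite $\Delta$-complex~$X$, the \emph{complex generated by~$c$}. It comes with a canonical map~$X \to Y$, and if $c$ is a cycle, then $c$ is the image of a simplicial cycle of~$X$.

For oriented closed connected manifolds, we have $\wv MR \leq \sv M_\Z$. If $N \to M$ is a connected $k$-sheeted covering, then lifting simplices gives $\wv NR \leq k \cdot \wv MR$. We also recall the product estimate~\cite[Proposition~2.10]{loehfp}:
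\begin{equation}\label{eq:prod}
\wv MR \leq \wv{M \times N}R \leq \binom{\dim M + \dim N}{\dim M} \cdot \wv MR \cdot \wv NR.
\end{equation}

\subsection{Gluing}

\begin{lem}[gluing]\label{lem:glue}
Let $W$ be an oriented compact $n$-manifold. Suppose that identifying its boundary components in pairs by orientation-reversing homeomorphisms gives a connected manifold~$M$, and let $q \colon W \to M$ be the projection. Let $w$ be a relative $R$-fundamental cycle of~$W$ and let $u \in C_n(q(\partial W);R)$ satisfy~$\partial u = q_* \partial w$. Then
\[ \wv MR \leq |w| + |u|. \]
\end{lem}
\begin{proof}
The chain~$q_*w - u$ is a cycle. For~$x \in M \setminus q(\partial W)$, it has the same class in~$H_n(M, M \setminus\{x\};R)$ as~$q_*w$, namely the local orientation. Hence it is an $R$-fundamental cycle of~$M$.
\end{proof}

\begin{exa}[mapping tori]\label{exa:mt}
Let $F$ be an oriented closed connected $(n-1)$-manifold and let $f \colon F \to F$ be an orientation-preserving homeomorphism. We write
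\[ M_f := F \times [0,1] \bigm/ (x,1) \sim (f(x),0) \]
for its mapping torus. Let $z$ be an $R$-fundamental cycle of~$F$ and let $\partial u = f_*z - z$. Lemma~\ref{lem:glue}, applied to the prism over~$z$, gives
\[ \wv{M_f}R \leq n \cdot |z| + |u|. \]
This is the weightless form of an estimate of Bertolotti and Frigerio~\cite{bf}.
\end{exa}

\subsection{Lower bounds}

The first bound is the straightening argument of Gromov and Thurston~\cite{vbc,thurston}. Let $v_3$ be the volume of the regular ideal hyperbolic tetrahedron. Closed hyperbolic $3$-manifolds satisfy $\sv M = \vol(M)/v_3$.

\begin{prop}[volume bound]\label{prop:vol}
If $M$ is an oriented closed connected hyperbolic $3$-manifold and $R$ is a field, then $\sv M \leq \wv MR$.
\end{prop}
\begin{proof}
Straightening is chain homotopic to the identity and does not increase the number of simplices. Hence there is a straight $R$-fundamental cycle with $\wv MR$ simplices. These simplices cover~$M$, because $H_3(M \setminus\{x\};R) = 0$ for all~$x \in M$. The image of each of them has volume at most~$v_3$.
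\end{proof}

The integral simplicial volume of a mapping torus can be bounded from below by means of torsion in homology~\cite{flps}; see~\cite{bf,bh} for its growth in cyclic coverings. Torsion does not bound the weightless rational simplicial volume, as lens spaces show. We therefore apply the usual Poincar\'e duality argument~\cite[Proposition~2.6]{loehfp} to the infinite cyclic covering.

\begin{prop}[eigenvalue bound]\label{prop:eigen}
Let $F$ and~$f$ be as in Example~\ref{exa:mt} and let $\lambda$ be an eigenvalue of~$H_j(f;\C)$. Then
\[ \log |\lambda| \leq 2^{n+1} \cdot \log(n+1) \cdot \wv{M_f}\Q. \]
\end{prop}
\begin{proof}
Let $M := M_f$ and $m := \wv M\Q$. We view $\Lambda := \Q[t,t^{-1}]$ as a local system on~$M$ via the homomorphism~$\pi_1(M) \to \Z$ of the fibration. Then $H_j(M;\Lambda) \cong H_j(F;\Q)$, with $t$ acting as~$H_j(f;\Q)^{\pm 1}$. In particular, this is a torsion $\Lambda$-module.

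Let $\varrho \colon X \to M$ be the complex generated by a $\Q$-fundamental cycle with $m$~simplices, and let $\xi \in H_n(X;\Q)$ satisfy~$\varrho_*\xi = [M]$. For all $\alpha \in H^{n-j}(M;\Lambda)$, we have
\[ \varrho_*(\varrho^*\alpha \cap \xi) = \alpha \cap [M]. \]
By Poincar\'e duality with local coefficients, $\varrho_*$ therefore has a $\Lambda$-linear section. Hence $H_j(M;\Lambda)$ embeds into $H_j(X;\Lambda) \subset \coker B$, where $B$ is the matrix of the simplicial boundary map $C_{j+1}(X;\Lambda) \to C_j(X;\Lambda)$.

Let $r$ be the rank of~$B$ and let $D$ be a non-zero $r \times r$-minor of~$B$, with $D = 1$ if~$r = 0$. As $\Lambda$ is a principal ideal domain, the order of the torsion submodule of~$\coker B$ is the greatest common divisor of the $r\times r$-minors. Thus $D$ annihilates~$H_j(M;\Lambda)$, and $\lambda$ is a root of~$D(t)$ or of~$D(t^{-1})$.

The complex~$X$ has at most $2^{n+1} \cdot m$ simplices, so $r \leq 2^{n+1} \cdot m$. Every column of~$B$ is a sum of $j+2 \leq n+1$ vectors whose only non-zero entry has the form~$\pm t^a$. By multilinearity, $D$ is a sum of at most $(n+1)^r$ monomials~$\pm t^a$. Finally, the modulus of a root of a non-zero integral polynomial is at most the sum of the moduli of its coefficients. Therefore, $|\lambda| \leq (n+1)^r$.
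\end{proof}

\section{Effective comparison theorems}\label{sec:comp}

Following~\cite{loehfp,kl}, we view the cycle condition as an integral linear system. Instead of using that there are only finitely many such systems of a given size, we estimate their minors. Estimates of this kind are familiar from the torsion bound of Gabber and Soul\'e~\cite{soule}.

In this section, $M$ is an oriented closed connected manifold of dimension~$n \geq 2$, and $\beta := \lfloor n/2\rfloor + 1$.

\subsection{Boundary matrices}

Let $S$ be a finite set of singular $n$-simplices of~$M$. Its \emph{boundary matrix}~$A_S$ is the integral matrix of the singular boundary operator, with columns indexed by~$S$ and rows indexed by the $(n-1)$-faces of the elements of~$S$. The $R$-cycles supported in~$S$ form the kernel of~$A_S$ over~$R$.

\begin{lem}[minors]\label{lem:minor}
Every $r \times r$-minor of~$A_S$ has modulus at most~$\beta^r$.
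\end{lem}
\begin{proof}
Call a vector \emph{elementary} if at most one of its entries is~$1$, at most one is~$-1$, and all others are~$0$. A square matrix with elementary columns has determinant~$0$ or~$\pm 1$. Indeed, if some column has at most one non-zero entry, we expand along this column and use induction; otherwise the rows add up to zero.

Group the $n+1$ terms in the boundary of an $n$-simplex into consecutive pairs, with one term left over if $n$ is even. This writes every column of a submatrix of~$A_S$ as a sum of $\beta$ elementary vectors. The claim follows by multilinearity.
\end{proof}

\begin{lem}[minimal cycles]\label{lem:minimal}
Let $R$ be a field and let $S$ be the support of an $R$-fundamental cycle~$c$ with~$|c| = \wv MR$. Then $A_S$ has rank~$|S| - 1$ over~$R$.
\end{lem}
\begin{proof}
The kernel of~$A_S$ contains~$c$. If its dimension were at least~$2$, it would contain a non-zero cycle that is trivial in~$H_n(M;R) \cong R$. Subtracting a suitable multiple of this cycle from~$c$ would remove a simplex, contradicting minimality.
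\end{proof}

\subsection{Lifting minimal cycles}

\begin{prop}[lifting alternative]\label{prop:dich}
Let $p$ be a prime and $k := \wv M{\F_p}$.
\begin{enumerate}
\item If there is an integral $n$-cycle with at most $k$ simplices whose degree is prime to~$p$, then $\wv M\Q \leq k$ and $\sv M_{\Z_p} = k$.
\item If there is no such cycle, then $p \leq \beta^k$ and $\sv M_{\Z_p} \geq k + \beta^{-k}$.
\end{enumerate}
\end{prop}
\begin{proof}
We decompose any $\Z_p$-fundamental cycle as~$c = c_0 + c_1$, where $c_0$ collects the terms whose coefficients are units. The reduction of~$c_0$ modulo~$p$ is an $\F_p$-fundamental cycle with $|c_0|$ simplices. Hence $|c_0| \geq k$, and so $\sv M_{\Z_p} \geq k$.

In the first case, dividing the given cycle by its degree produces a fundamental cycle over both~$\Q$ and~$\Z_p$ with at most $k$ simplices. This proves the first part.

We now assume that we are in the second case. Let $S$ be the support of any $\F_p$-fundamental cycle with $k$ simplices. By Lemma~\ref{lem:minimal}, the rank of~$A_S$ over~$\F_p$ is~$k-1$, so its rank over~$\Q$ is $k-1$ or~$k$. If it were~$k-1$, the integral kernel of~$A_S$ would be generated by a primitive vector. The reduction of this vector would span the kernel over~$\F_p$, and so the vector would be an integral cycle of degree prime to~$p$. This is excluded.

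Therefore, $A_S$ has a $k \times k$-submatrix~$A'$ with~$D := \det A' \neq 0$. As the rank drops modulo~$p$, we have~$p \mid D$. Lemma~\ref{lem:minor} now gives
\[ p \leq |D| \leq \beta^k. \]

Finally, let $c = c_0 + c_1$ be as above. If $|c_0| > k$, then the $p$-adic norm of~$c$ is at least~$k+1$. If $|c_0| = k$, we apply the previous two paragraphs to the support~$S$ of~$c_0$. Let $a \in (\Z_p^\times)^S$ be the coefficient vector of~$c_0$. Because $\partial c_0 = -\partial c_1$, the entries of~$A' \cdot a$ are integral linear combinations of the coefficients of~$c_1$. Multiplying by the adjugate of~$A'$ shows the same for~$D \cdot a$. Hence some coefficient of~$c_1$ has $p$-adic absolute value at least
\[ |D|_p \geq 1/|D| \geq \beta^{-k}, \]
and the $p$-adic norm of~$c$ is at least~$k + \beta^{-k}$.
\end{proof}

\subsection{Comparison with characteristic zero}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
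Let $p$ be a prime and $k := \wv M{\F_p}$. If $k < m$, then we are in the second case of Proposition~\ref{prop:dich}, and so $k \geq \log_\beta p$. This proves the first part.

Let $p > \beta^m$. Then $k \geq m$ by the first part. If $p \nmid d(M)$, there is an integral cycle with at most $m$ simplices whose degree is prime to~$p$. Reducing and rescaling it gives~$k \leq m$. Conversely, if $k = m$, then $p > \beta^k$. We are thus in the first case of Proposition~\ref{prop:dich}, and so $p \nmid d(M)$. This proves the second part.

For the third part, let $S$ be the support of a $\Q$-fundamental cycle with $m$ simplices. By Lemma~\ref{lem:minimal}, $A_S$ has rank~$m-1$ over~$\Q$. We choose $m-1$ independent rows. Their signed maximal minors form a non-zero integral vector in the kernel of~$A_S$; for~$m=1$, this is the vector~$(1)$. As the kernel is one-dimensional, this vector is an integral cycle of some degree~$e \neq 0$. By Lemma~\ref{lem:minor}, its $\ell^1$-norm is at most~$m \cdot \beta^{m-1}$. Since $d(M) \mid e$, we obtain
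\[ d(M) \cdot \sv M \leq |e| \cdot \sv M \leq m \cdot \beta^{m-1}. \]
The last assertion of the theorem follows from the second and third parts.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:padic}]
Let $k := \wv M{\F_p}$. As $p > \beta^k$, Proposition~\ref{prop:dich} gives $\sv M_{\Z_p} = k$. Hence $\sv M_{\Q_p} \leq k < p$. As observed in~\cite[Proposition~2.14]{kl}, a $\Q_p$-chain of norm less than~$p$ has all its coefficients in~$\Z_p$. Thus $\sv M_{\Q_p} = \sv M_{\Z_p}$. The remaining assertions follow from $k \leq \sv M_\Z$ and from Theorem~\ref{thm:eff}(2).
\end{proof}

\begin{rem}[manifolds with boundary]
Deleting from~$A_S$ the rows of all faces that lie in~$\partial M$, the same proofs give Theorem~\ref{thm:eff} and Corollary~\ref{cor:padic} for relative fundamental cycles of compact manifolds, which is the setting of~\cite{kl}.
\end{rem}

\begin{exa}[lens spaces]\label{exa:lens}
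Let $p$ be an odd prime and let $L$ be the $3$-dimensional lens space~$L(p,1)$. As $L$ is covered by~$S^3$, we have~$\wv L\Q = 1$. If $\wv L{\F_p}$ were~$1$, then a non-zero class in~$H_2(L;\F_p)$ would be represented by a multiple of a single $2$-simplex~\cite[Proposition~2.6]{loehfp}. This is impossible, because the coefficients in the boundary of a $2$-simplex add up to~$1$ (compare~\cite[Example~2.7]{loehfp}). Hence $p$ is exceptional, and $p \mid d(L)$ by Theorem~\ref{thm:eff}(2).
\end{exa}

\section{Gluing along tori}\label{sec:tori}

We now construct small $\F_p$-fundamental cycles of $3$-manifolds. The main step is to compare fundamental cycles of the torus~$T := \R^2/\Z^2$.

\subsection{Parallelograms}

For~$v_0, \dots, v_j \in \Z^2$, let $\langle v_0, \dots, v_j\rangle$ be the projection to~$T$ of the affine simplex with these vertices. We use the bar notation
\[ [x_1|\dots|x_j] := \langle 0,\ x_1,\ x_1 + x_2,\ \dots,\ x_1 + \dots + x_j \rangle \]
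and set
\[ x \wedge y := [x|y] - [y|x]. \]
This is a cycle, and $y \wedge x = - x \wedge y$ and $x \wedge x = 0$ hold on the chain level. If $(e_1,e_2)$ is the standard basis of~$\Z^2$, then $e_1 \wedge e_2$ is a fundamental cycle of~$T$.

We fix a prime~$p$. For $\F_p$-cycles~$z$ and~$z'$, we write $z \sim_N z'$ if $z - z'$ bounds an $\F_p$-chain with at most $N$ simplices. The numbers~$N$ add up when such relations are added or concatenated. Multiplying a relation by a scalar does not change~$N$.

\begin{lem}[parallelograms modulo~$p$]\label{lem:par}
For all~$x,y \in \Z^2$, we have
\[ x \wedge y \ \sim_{72 \log_2 p}\ \det(x,y) \cdot (e_1 \wedge e_2). \]
\end{lem}
\begin{proof}
From $\partial[a|b|c] = [b|c] - [a+b|c] + [a|b+c] - [a|b]$, we obtain
\[ \partial\bigl([x|x'|y] - [x|y|x'] + [y|x|x']\bigr) = x \wedge y + x' \wedge y - (x+x') \wedge y. \]
Hence, for all~$x,x',y \in \Z^2$,
\begin{equation}\label{eq:add}
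(x+x') \wedge y \ \sim_3\ x \wedge y + x' \wedge y.
\end{equation}
In particular, $0 \wedge y \sim_3 0$. If $k = 2j + \varepsilon$ with~$j \geq 1$ and~$\varepsilon \in \{0,1\}$, then at most two applications of~\eqref{eq:add} give
\[ (kx) \wedge y \ \sim_6\ 2 \cdot \bigl((jx) \wedge y\bigr) + \varepsilon \cdot (x \wedge y). \]
By induction, $(kx) \wedge y \sim_{6 \log_2 k} k \cdot (x \wedge y)$ for all~$k \geq 1$. Setting $L := 6 \log_2 p \geq 6$, we thus have
\begin{equation}\label{eq:mult}
(kx) \wedge y \ \sim_L\ k \cdot (x \wedge y) \quad \text{for all~$x,y \in \Z^2$ and $0 \leq k \leq p$}.
\end{equation}
For~$k = p$, the right-hand side vanishes, however large $x$ may be.

We write $x = (x_1,x_2) = p x' + r_1 e_1 + r_2 e_2$ with~$x' \in \Z^2$ and~$0 \leq r_i < p$. Using~\eqref{eq:add} twice and~\eqref{eq:mult} three times, we obtain
\[ x \wedge y \ \sim_{4L}\ x_1 \cdot (e_1 \wedge y) + x_2 \cdot (e_2 \wedge y). \]
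By antisymmetry, the same argument applies to the second entry of~$e_1 \wedge y$ and of~$e_2 \wedge y$. The total cost is at most~$12L$.
\end{proof}

\subsection{Triangulated tori}

By a triangulation we mean a homeomorphism with a simplicial complex whose vertices are ordered. A triangulation of an oriented compact manifold determines a (relative) integral fundamental cycle.

\begin{lem}[reduction to a parallelogram]\label{lem:tri}
There is a constant~$C_0$ with the following property. If $z$ is the fundamental cycle of a triangulation of~$T$ with $t$ triangles, then there is a positively oriented basis~$(x,y)$ of~$\Z^2$ such that $z - x \wedge y$ bounds an integral chain with at most $3t + C_0$ simplices.
\end{lem}
\begin{proof}
Let $\Sigma$ be the finite set of simplices~$\langle v_0,v_1,v_2\rangle$ with~$v_i \in \{-2, \dots, 2\}^2$. The integral boundaries supported in~$\Sigma$ form a finitely generated abelian group. We choose fillings for a finite generating set and let $C_0$ be the total number of simplices in these fillings. Then every boundary supported in~$\Sigma$ has a filling with at most $C_0$ simplices.

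Let $\tau$ be a maximal tree in the $1$-skeleton of the triangulation and let $\widetilde \tau \subset \R^2$ be a lift. Each vertex of the lifted triangulation lies in a unique translate~$\widetilde\tau + v$ with~$v \in \Z^2$; we call~$v$ its \emph{label}. Sending vertices to their labels and extending affinely over each simplex gives a $\Z^2$-equivariant self-map of~$\R^2$. The induced map~$\varphi \colon T \to T$ is homotopic to the identity via the straight-line homotopy. Hence $z - \varphi_*z$ bounds a chain with at most $3t$ simplices.

Because $T \setminus \tau$ is connected, the dual graph has a maximal tree that does not cross~$\tau$. As $\chi(T) = 0$, exactly two edges~$a$ and~$b$ are neither contained in~$\tau$ nor crossed by this dual tree. Gluing the triangles along the dual tree gives a disc~$D$. All vertices of~$D$ lie on~$\partial D$, and $\partial D$ traverses each edge of~$\tau \cup a \cup b$ twice. Thus $\tau \cup a \cup b$ is the $1$-skeleton of a cell structure on~$T$. It follows that the differences~$x$ and~$y$ of the labels along lifts of~$a$ and~$b$ generate~$\Z^2$. After changing a sign, $(x,y)$ is a positively oriented basis.

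We lift the map~$D \to T$ to~$\R^2$ so that one vertex has label~$0$. Along~$\partial D$, the label changes only four times: twice by~$\pm x$ and twice by~$\pm y$. Hence all labels on~$D$ have the form~$ix + jy$ with~$|i|, |j| \leq 2$. Let $g \in \SL_2(\Z)$ map $(e_1,e_2)$ to~$(x,y)$. Then $g^{-1}_* \varphi_* z - e_1 \wedge e_2$ is a boundary supported in~$\Sigma$, so it has a filling with at most $C_0$ simplices. Applying~$g$ finishes the proof.
\end{proof}

\begin{prop}[gluing along tori]\label{prop:tori}
There is a constant~$C_1$ with the following property. Let $W$ be an oriented compact $3$-manifold that is triangulated with $t$ tetrahedra and whose boundary consists of $2k$ tori. Let $M$ be a connected manifold obtained by identifying these tori in pairs via arbitrary orientation-reversing homeomorphisms. Then, for all primes~$p$,
\[ \wv M{\F_p} \leq C_1 \cdot (t + k \cdot \log p). \]
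\end{prop}
\begin{proof}
Let $w$ be the relative fundamental cycle of the triangulation and let $q \colon W \to M$ be the projection. Then $q_* \partial w = \sum_{i=1}^k (z_i - z_i')$, where $z_i$ and~$z_i'$ are the fundamental cycles of two triangulations of the $i$-th torus in~$q(\partial W)$, with respect to the same orientation. We identify this torus with~$T$. By Lemmas~\ref{lem:tri} and~\ref{lem:par}, the reduction of~$z_i - z_i'$ bounds an $\F_p$-chain in this torus with at most
\[ 3 \cdot \bigl(|z_i| + |z_i'|\bigr) + 2C_0 + 144 \log_2 p \]
simplices. Since $\partial W$ has at most $4t$ triangles, Lemma~\ref{lem:glue} gives
\[ \wv M{\F_p} \leq 13t + k \cdot (2C_0 + 144 \log_2 p). \qedhere \]
\end{proof}

\subsection{Hyperbolic $3$-manifolds}

We will use three known results on oriented closed connected hyperbolic $3$-manifolds.
\begin{itemize}
\item There is a constant~$K$ such that every such manifold~$M$ contains a possibly empty link whose exterior has a triangulation with at most $K \cdot \vol(M)$ tetrahedra. This is due to J\o rgensen and Thurston; a detailed proof is given by Kobayashi and Rieck~\cite{kr}.
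\item A given oriented closed connected $3$-manifold admits maps of non-zero degree to only finitely many such manifolds, up to homeomorphism. This is a theorem of Soma~\cite{soma}.
\item Every such manifold has volume at least~$0.94$~\cite{gmm,milley}. As $v_3 < 1.02$, it satisfies $\sv M > 1/2$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
The lower bound is Proposition~\ref{prop:vol}.

For the upper bound, we choose a link in~$M$ whose exterior is triangulated with $t \leq K \cdot \vol(M)$ tetrahedra. The link has $k \leq 4t$ components. Let $W$ be the disjoint union of the exterior and of $k$ copies of a fixed triangulated solid torus. Then $M$ is obtained from~$W$ by gluing along $k$ tori. Proposition~\ref{prop:tori} bounds $\wv M{\F_p}$ by a universal multiple of~$t \cdot \log p$, and $t \leq K \cdot v_3 \cdot \sv M$.

For the finiteness statement, we follow the strategy that L\"oh used for integral simplicial volume~\cite[Proposition~5.3]{loehodd}. Up to isomorphism, only finitely many $\Delta$-complexes~$X$ are generated by at most $m$ simplices of dimension~$3$. For each of them, we choose finitely many generators of~$H_3(X;\Z)$ and represent these by maps from oriented closed $3$-manifolds~\cite{thom}. Let $\mathcal N$ be the finite set of all components of these manifolds.

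If $\wv M\Q \leq m$, then one of the complexes~$X$ has a map to~$M$ that is non-zero on~$H_3(\,\cdot\,;\Z)$. Hence some member of~$\mathcal N$ has a map of non-zero degree to~$M$. By Soma's theorem, this leaves only finitely many possibilities for~$M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
If $\log p < m/(C \cdot \sv M)$, then $\wv M{\F_p} < m$ by Theorem~\ref{thm:hyp}. On the other hand, we have $\beta = 2$ and~$\sv M > 1/2$. Theorem~\ref{thm:eff}(3) thus gives $d(M) \leq m \cdot 2^m$, and by Theorem~\ref{thm:eff}(2), no prime~$p > m \cdot 2^m$ is exceptional.

The lower bound in the second part follows from Theorem~\ref{thm:eff}(1). For the upper bound, in view of Theorem~\ref{thm:hyp}, it remains to show that $\wv M{\F_p} \leq 2C \cdot \sv M \cdot m$. If $p \leq m \cdot 2^m$, then $\log p \leq 2m$ and Theorem~\ref{thm:hyp} applies. Otherwise, $\wv M{\F_p} = m \leq 2C \cdot \sv M \cdot m$.
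\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kl}]
By Theorem~\ref{thm:hyp}, all but finitely many of these manifolds satisfy
\[ \wv M{\F_p} \leq C \cdot \log p \cdot V/v_3 < \wv M\Q. \]
For them, we are in the second case of Proposition~\ref{prop:dich}, and so $\wv M{\F_p} < \sv M_{\Z_p}$.

The $1/q$-surgeries on the figure-eight knot are integral homology spheres. By Thurston's Dehn filling theorem~\cite{thurston}, they are hyperbolic for large~$q$, and their volumes converge strictly from below to the volume of the knot complement. They therefore include infinitely many distinct manifolds of bounded volume.
\end{proof}

\subsection{Torus bundles}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $f \colon T \to T$ be induced by the matrix
\[ A := \begin{pmatrix} 2 & 1 \\ 1 & 1 \end{pmatrix} \]
and let $T_k$ be the mapping torus of~$f^k$. Since $T_k$ is a $k$-sheeted covering of~$T_1$, we have $\wv{T_k}R \leq k \cdot \sv{T_1}_\Z$ for every~$R$.

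The matrix~$A^k$ has an eigenvalue larger than~$2^k$. Proposition~\ref{prop:eigen} therefore gives~$\wv{T_k}\Q \geq k/32$. Proposition~\ref{prop:tori}, applied to a fixed triangulation of~$T \times [0,1]$, bounds $\wv{T_k}{\F_p}$ by a universal multiple of~$\log p$. Finally, by Theorem~\ref{thm:eff}(1),
\[ \wv{T_k}{\F_p} \geq \min(k/32, \log_2 p). \]

This proves the theorem for~$n = 3$ with~$M_k := T_k$. For~$n \geq 4$, we take $M_k := T_k \times S^{n-3}$ and apply~\eqref{eq:prod}.
\end{proof}

\section{Stabilisation along finite coverings}\label{sec:stable}

Along the tower of cyclic coverings~$(T_{2^j})_{j \in \N}$, the $\F_p$-simplicial volumes stay bounded, while the rational ones grow linearly with the degree. However, $T_1$ also has coverings that unwrap the fibre. To obtain a statement about all finite coverings, we pass to simply connected fibres.

\subsection{Mapping tori with simply connected fibre}

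We will use the finiteness theorem of Sullivan~\cite[Theorem~10.2(i)]{sullivan} and Hilton, Mislin, and Roitberg~\cite[II.5.4]{hmr}: if $X$ is a finite connected complex and $Y$ is a simply connected finite complex with rationalisation~$Y \to Y_{(0)}$, then the induced map $[X,Y] \to [X,Y_{(0)}]$ on homotopy classes is finite-to-one.

\begin{prop}[boundedness modulo~$p$]\label{prop:bounded}
Let $F$ be an oriented closed simply connected smooth manifold, let $f \colon F \to F$ be an orientation-preserving diffeomorphism, and let $p$ be a prime. Then
\[ \sup_{k \geq 1} \wv{M_{f^k}}{\F_p} < \infty. \]
\end{prop}
\begin{proof}
Let $n := \dim F + 1$, let $r \colon F \to F_{(0)}$ be the rationalisation, and let $\pi \colon E \to F$ be the homotopy fibre of~$r$. Then $\pi$ is a fibration with fibre~$\Omega F_{(0)}$. This fibre is a connected H-space whose homotopy groups are $\Q$-vector spaces. Hence its reduced integral homology groups are $\Q$-vector spaces as well~\cite[Chapter~II]{hmr}, and so it is $\F_p$-acyclic. By the Serre spectral sequence, $H_*(\pi;\F_p)$ is an isomorphism.

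We choose a cycle in~$E$ that maps to an $\F_p$-fundamental cycle of~$F$ and consider the complex that it generates. After passing to a component and rescaling, we obtain a finite connected $\Delta$-complex~$X$, a simplicial cycle~$\xi \in C_{n-1}(X;\F_p)$, and a map~$\iota \colon X \to F$ that factors through~$\pi$, such that $z := \iota_*\xi$ is an $\F_p$-fundamental cycle of~$F$.

By construction, $r \circ \iota$ is null-homotopic. Therefore, for every~$k$, the map
\[ r \circ f^k \circ \iota \simeq (f_{(0)})^k \circ r \circ \iota \]
is null-homotopic too. By the finiteness theorem, the maps~$f^k \circ \iota$ lie in finitely many homotopy classes. Hence there is a~$k_0$ such that each~$f^k \circ \iota$ is homotopic to some~$f^j \circ \iota$ with~$1 \leq j \leq k_0$. For such~$k$ and~$j$, the cycle~$f^k_*z - f^j_*z$ bounds a chain with at most $n \cdot |\xi|$ simplices.

For~$1 \leq j \leq k_0$, we fix a chain~$u_j$ with~$\partial u_j = f^j_*z - z$. Example~\ref{exa:mt} then shows that, for all~$k \geq 1$,
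\[ \wv{M_{f^k}}{\F_p} \leq 2n \cdot |\xi| + \max_{1 \leq j \leq k_0} |u_j|. \qedhere \]
\end{proof}

\subsection{The approximation problem}

Theorem~\ref{thm:stable} will be deduced from a more general statement.

\begin{thm}\label{thm:stablegen}
Let $F$ and~$f$ be as in Proposition~\ref{prop:bounded}, let $n := \dim F + 1$, and let $\lambda$ be an eigenvalue of~$H_*(f;\C)$. Then $\swv{M_f}{\F_p} = 0$ for all primes~$p$, and
\[ \swv{M_f}\Q \geq \frac{\log |\lambda|}{2^{n+1} \cdot \log(n+1)}. \]
\end{thm}
\begin{proof}
As $F$ is simply connected, $\pi_1(M_f) \cong \Z$. Hence the only connected $k$-sheeted covering of~$M_f$ is~$M_{f^k}$. The first claim now follows from Proposition~\ref{prop:bounded}. The second follows from Proposition~\ref{prop:eigen}, applied to the eigenvalue~$\lambda^k$ of~$H_*(f^k;\C)$.
\end{proof}

\begin{exa}[dimension~$7$]
We view~$S^3$ as the group of unit quaternions. The map $(x,y) \mapsto (xyx, xy)$ is a diffeomorphism of~$S^3 \times S^3$. It acts on third homology by the matrix~$A$ from the proof of Theorem~\ref{thm:sharp}, and it preserves the orientation because~$\det A = 1$. By Theorem~\ref{thm:stablegen}, its mapping torus has the properties stated in Theorem~\ref{thm:stable}.
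\end{exa}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $n \geq 5$ and let $H$ be the boundary connected sum of two copies of~$S^2 \times D^{n-2}$. Thus $H$ consists of a $0$-handle and two $2$-handles, attached along a trivially framed unlink in~$S^{n-1}$.

Sliding one $2$-handle over the other gives such a handle decomposition again. Indeed, all links in~$S^{n-1}$ are trivial because $n - 1 \geq 4$, and the framings are detected by~$w_2(H) = 0$. Hence the elementary matrices in~$\SL_2(\Z)$ are realised on~$H_2(H;\Z) \cong \Z^2$ by diffeomorphisms of~$H$. In particular, some diffeomorphism~$h$ of~$H$ realises~$A$.

The boundary~$F := \partial H$ is the connected sum of two copies of~$S^2 \times S^{n-3}$. It is simply connected, and $H_2(F;\C) \to H_2(H;\C)$ is surjective. Therefore, $f := h^2|_F$ is an orientation-preserving diffeomorphism and $H_2(f;\C)$ has an eigenvalue larger than~$1$. By Theorem~\ref{thm:stablegen}, the manifold~$M := M_f$ has the required properties.
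\end{proof}

\begin{rem}[hyperbolic $3$-manifolds]
Although hyperbolic $3$-manifolds can have exponentially many exceptional primes, they have none after stabilisation. Their stable integral simplicial volume~$\sv M_\Z^\infty$ equals~$\sv M$~\cite{flps}. Applying Proposition~\ref{prop:vol} to all finite coverings thus gives
\[ \sv M \leq \swv MR \leq \sv M_\Z^\infty = \sv M \]
for every field~$R$.
\end{rem}

\end{document}
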